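\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spc}{sp}

\begin{document}
\title[Level curvatures and Landauer conductance]{Level Curvatures and Landauer Conductance Beyond the Metallic Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thouless conductance, level curvature, Anderson localization, transfer matrix, Kac--Rice formula}

\begin{abstract}
The Thouless conductance $g_T$ measures the curvature of energy levels under a twist of the boundary condition. In good metals it is expected to equal the Landauer conductance $g$. For samples with several channels, the relation at moderate and small $g$ has been known only numerically. We determine it in two settings. First, for any time-reversal invariant conductor closed by a uniformly random boundary condition, we find the exact law of the curvatures. Here $g_T$ is an explicit function of the transmission eigenvalues, and $\max\{g,\frac2\pi\sqrt g\}\le g_T\le\sqrt{g^2+g}$ sample by sample. Second, for a white-noise wire closed into a ring, we compute $g_T$ for every length and channel number under the usual isotropy assumption, and we show that the strictly periodic ring has the same thick-wire limit. This gives the scaling function from diffusion to localization. For long wires we prove that the curvatures are asymptotically log-normal and obey the square law conjectured by Casati, Guarneri and Maspero.
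\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

In 1972 Edwards and Thouless \cite{ET} proposed to distinguish a metal from an insulator by the response of its spectrum to a change of boundary condition. Close a sample into a ring, and require the wave function to gain a phase $e^{i\phi}$ in one turn. Under time-reversal symmetry the levels $E_n(\phi)$ are even in $\phi$, so the response is measured by the curvatures $c_n=E_n''(0)$. In the normalization of \cite{BHMM}, the Thouless conductance is
\begin{equation}\label{gT}
g_T(E)=\pi\,\E\sum_n|c_n|\,\delta(E-E_n)=\frac{\pi\langle|c|\rangle}{\Delta},
\end{equation}
where $E_n=E_n(0)$ and $\Delta$ is the mean level spacing. The same sample can be opened and attached to two leads with $N$ channels each. It then has transmission eigenvalues $T_1,\dots,T_N\in[0,1]$ and Landauer conductance
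\[
g=T_1+\dots+T_N;
\]
see \cite{Bee} for a review. That $g_T$ and $g$ carry the same information is a premise of the scaling theory of localization \cite{Th,AALR}.

For good metals, $g\gg1$, there is a settled physical picture \cite{Th,AM}. The normalized curvatures follow the Zakrzewski--Delande density \cite{ZD}
\begin{equation}\label{ZD}
\tfrac12(1+x^2)^{-3/2},
\end{equation}
which von Oppen \cite{vO} derived for Gaussian ensembles. Fyodorov and Sommers \cite{FS} obtained \eqref{ZD} for diffusive rings from the supersymmetric sigma model, with a width that gives $g_T\approx g$. Braun, Hofstetter, Montambaux and MacKinnon \cite{BHMM} confirmed this numerically. Perturbative and instanton corrections were found in \cite{YK,BCKY,KK}, all for large $g$.

Much less is known when $g$ is of order one or smaller. For a single channel, Anderson and Lee \cite{AL} showed that the two conductances are functions of each other but are not proportional, and curvature statistics were studied in \cite{Dor92,TBF}. The rigorous work of Bruneau, Jak\v si\'c, Last and Pillet \cite{BJLP} also concerns one channel, and uses band widths in place of curvatures. For several channels, to our knowledge, the evidence is numerical. The crossover of the Thouless conductance from diffusion to localization has been described by empirical fits \cite{CGIMZ,CGM}. In the localized regime the curvatures appear roughly log-normal \cite{ZMI}, and even the finiteness of $\langle|c|\rangle$ had to be checked by simulation \cite{BHMM}. Both \cite{BHMM} and \cite{CGM} found that typical values there satisfy $\log g\approx1.7\log|c|$. Casati, Guarneri and Maspero \cite{CGM} conjectured that the true exponent is $2$.

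In this paper we give exact formulas for $g_T$ that do not require $g$ to be large, and we prove the square law.

\subsection{Main results}

We begin with an arbitrary conductor. Let $h$ be a real symmetric $d\times d$ matrix, for instance one realization of the Anderson model in a box of any dimension. Let $W$ be a real $d\times2N$ matrix of rank $2N$, whose first and last $N$ columns describe the left and right contacts. We assume that no eigenvector of $h$ lies in $\ker W^T$. Such states feel neither the leads nor the twist and can be discarded. The scattering matrix
\begin{equation}\label{Smat}
S(E)=1+2iW^T(h-E-iWW^T)^{-1}W
\end{equation}
is then symmetric, unitary and analytic for $E\in\R$. The $T_j=T_j(E)$ are the squared singular values of its off-diagonal $N\times N$ block.

Put $\Pi=\diag(I_N,0_N)$ and $\Sigma=2\Pi-1$. A boundary condition is a real symmetric $2N\times2N$ matrix $B$, and the closed system with twist $\phi$ is
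\begin{equation}\label{Hphi}
H_\phi=h+We^{i\phi\Pi}Be^{-i\phi\Pi}W^T .
\end{equation}
The periodic condition corresponds to $B=\left[\begin{smallmatrix}0&I_N\\I_N&0\end{smallmatrix}\right]$. We call $B$ \emph{uniformly random} if $U=(B-i)(B+i)^{-1}$ has the invariant law on symmetric unitary matrices, that is, the law of the circular orthogonal ensemble (COE).

Let $v$ be a symmetric unitary square root of $S(E)$, and set
\begin{equation}\label{QZ}
Q=-iv^{-1}S'(E)v^{-1},\qquad Z=\tfrac12\big(1-v\Sigma S(E)^{-1}\Sigma v\big).
\end{equation}
The matrix $Q$ is the symmetrized time-delay matrix of \cite{BFB}. It is real and positive definite.

\begin{thm}\label{thmlaw}
Let $h,W$ be fixed and let $B$ be uniformly random. Let $\xi$ be a standard Gaussian vector in $\R^{2N}$, and let $X$ be independent of $\xi$ with density \eqref{ZD}. Then $H_0$ has simple spectrum almost surely, and for every measurable $f\ge0$
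\begin{equation}\label{law}
\E\sum_nf(E_n,c_n)=\frac1{2\pi}\int_\R\E\Big[\xi^TQ\xi\;f\Big(E,\frac{X\re(\xi^TZ\xi)-\im(\xi^TZ\xi)}{\xi^TQ\xi}\Big)\Big]dE .
\end{equation}
\end{thm}

The time delay drops out of the first absolute moment, which leaves a function of the transmission eigenvalues alone.

\begin{thm}\label{thmineq}
In the setting of Theorem \ref{thmlaw}, with independent standard Gaussians $\xi_j,\eta_j$,
\begin{equation}\label{gTT}
g_T=\E\,\Big|\sum_{j=1}^N\Big(T_j\,\frac{\xi_j^2+\eta_j^2}2+i\sqrt{T_j(1-T_j)}\;\frac{\xi_j^2-\eta_j^2}2\Big)\Big| .
\end{equation}
Consequently, at every energy,
\begin{equation}\label{ineq}
\max\Big\{g,\frac2\pi\sqrt g\Big\}\le g_T\le\sqrt{g^2+g}.
\end{equation}
\end{thm}

Thus $0\le g_T-g\le\frac12$ always, and $\frac12g_T^2\le g\le\frac{\pi^2}4g_T^2$ whenever $g\le1$. No average over the disorder is involved. The bounds therefore hold in the same form in a metal, in an insulator and at a mobility edge.

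Next we keep the periodic boundary condition and consider a disordered wire. Let $J=\left[\begin{smallmatrix}0&-I_N\\I_N&0\end{smallmatrix}\right]$, $G_N=\mathrm{Sp}(2N,\R)$ and $K_N=G_N\cap\mathrm O(2N)$. We identify $K_N$ with $\mathrm U(N)$ so that $J$ becomes $i$. Let $V_x$ be the real symmetric $2N\times 2N$ Brownian motion with $\E(V_x)_{ab}(V_x)_{cd}=x(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. The $N$-channel ring of length $L$ is the Dirac operator
\begin{equation}\label{dirac}
J\frac d{dx}+\dot V_x\quad\text{on }[0,L],\qquad k\,\psi(L)=e^{i\phi}\psi(0).
\end{equation}
We call the ring \emph{periodic} if $k=1$. We call it \emph{isotropic} if $k$ is Haar distributed on $K_N$ and independent of $V$, which is the isotropy assumption of Dorokhov, Mello, Pereyra and Kumar \cite{Dor,MPK}.

The operator is understood through its transfer matrix $M_x(E)\in G_N$, which solves the Stratonovich equation
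\begin{equation}\label{sde}
dM_x=J(\circ\,dV_x-E\,dx)M_x,\qquad M_0=1.
\end{equation}
The levels are the $E$ for which $e^{i\phi}$ is an eigenvalue of $kM_L(E)$. If $e^{\pm r_1},\dots,e^{\pm r_N}$ are the singular values of $M_L(E)$, with $r_1\ge\dots\ge r_N\ge0$, then $T_j=\cosh^{-2}r_j$. In these units the localization length is $1$ and the mean free path is $1/(N+1)$.

We shall see that the level statistics have period $2\pi/L$ in the energy. So we put $I=[0,2\pi/L)$ and average \eqref{gT} over $I$:
\begin{equation}\label{gTwire}
g_T(N,L)=\frac L2\,\E\sum_{E_n\in I}|c_n| .
\end{equation}

\begin{thm}\label{thmwire}
Let $I_j=[j-1,j+1]$ for $j<N$ and $I_N=[N-1,\infty)$. For the isotropic ring and all $N\ge1$, $L>0$,
\begin{equation}\label{FN}
g_T(N,L)=F_N(L):=\sum_{j=1}^Nj\,e^{-j^2L/2}\int_{I_j}e^{-s^2L/2}\,ds .
\end{equation}
For the periodic ring, $|g_T(N,L)/F_N(L)-1|\le2N^4e^{-NL/2}$ whenever the right-hand side is at most $1$. In both cases, for every $L>0$,
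\begin{equation}\label{Finf}
\lim_{N\to\infty}g_T(N,L)=F(L):=\sum_{j=1}^\infty j\,e^{-j^2L/2}\int_{j-1}^{j+1}e^{-s^2L/2}\,ds .
\end{equation}
\end{thm}

The scaling function $F$ equals $\frac1L-\frac16+O(L)$ for small $L$, and is asymptotic to $\sqrt{\pi/(2L)}\,e^{-L/2}$ for large $L$; see Proposition \ref{propasym}.

In a long wire the mean is dominated by rare samples, and the conjecture of \cite{CGM} concerns typical values. Define the curvature $c$ of a typical level by
\[
\E f(c)=\E\sum_{E_n\in I}f(c_n)\Big/\E\,\#\{n:E_n\in I\}.
\]

\begin{thm}\label{thmloc}
Fix $N\ge1$. For both the periodic and the isotropic ring, as $L\to\infty$, each of
\[
\frac{\log|c|+L}{\sqrt L}\qquad\text{and}\qquad\frac{\frac12\log g+L}{\sqrt L}
\]
converges in law to a standard Gaussian. In particular, the ratio of the medians of $\log g$ and $\log|c|$ tends to $2$.
\end{thm}

The proofs use several known ideas. Averaging over a boundary condition at fixed energy is spectral averaging \cite{SW}. Reducing the density of real eigenvalues to the mean absolute value of a smaller determinant follows Edelman, Kostlan and Shub \cite{EKS}; on a group this becomes Harish-Chandra's parabolic descent. The absolute value is then removed with the sign variables that Tribe and Zaboronski \cite{TZ} used for the real Ginibre ensemble.

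{\bf Notation.} For a smooth function $\lambda$ on a manifold, $\delta(\lambda)$ denotes surface measure on the regular part of $\{\lambda=0\}$, divided by $|\nabla\lambda|$. Suppose that a hypersurface $\mathcal Z$ is given locally by $\lambda(E,U)=0$, with $\partial_E\lambda\ne0$ and $\nabla_U\lambda\ne0$. The coarea formula gives, for $\Phi\ge0$,
\begin{equation}\label{coarea}
\int\sum_{E:(E,U)\in\mathcal Z}\Phi(E,U)\,dU=\int dE\int\Phi\,|\partial_E\lambda|\,\delta(\lambda)\,dU .
\end{equation}
The measure $|\partial_E\lambda|\delta(\lambda)$ does not depend on the choice of $\lambda$.

Sect.~\ref{sectpdf} contains the proofs of Theorems \ref{thmlaw} and \ref{thmineq}. In Sect.~\ref{sectsums} we express sums over the levels of a wire through its transfer matrix at one energy. Theorems \ref{thmwire} and \ref{thmloc} are proved in Sects.~\ref{sectexact} and \ref{sectloc}. Limiting cases and some questions are collected in Sect.~\ref{sectmisc}.

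\section{Level curvature law}\label{sectpdf}

\begin{proof}[Proof of Theorem \ref{thmlaw}]
\textbf{Step 1: Levels and the scattering matrix.}
Put $\Gamma=(h-E-iWW^T)^{-1}$ and $B_\phi=e^{i\phi\Pi}Be^{-i\phi\Pi}$. The equation $H_\phi\psi=E\psi$ reads $\psi=-\Gamma W\zeta$, where $\zeta=(B_\phi+i)W^T\psi$. Applying $W^T$ gives
\[
S\zeta=\zeta-2iW^T\psi=e^{i\phi\Pi}Ue^{-i\phi\Pi}\zeta,
\]
and the steps can be reversed. Hence, with $S_\phi=e^{-i\phi\Pi}Se^{i\phi\Pi}$,
\begin{equation}\label{ker}
\dim\ker(H_\phi-E)=\dim\ker(S_\phi(E)-U).
\end{equation}
For each $E$, the set of $U$ with $\dim\ker(S(E)-U)\ge2$ has codimension $3$. The union of these sets over $E$ is therefore null, and $H_0$ has simple spectrum almost surely.

From $\Gamma-\Gamma^*=2i\Gamma^*WW^T\Gamma$ we get $S^*W^T\Gamma=W^T\Gamma^*$. Thus $-iS^*S'=2(\Gamma W)^*\Gamma W>0$. It follows that $Q=v(-iS^*S')v^{-1}$ is positive definite. It is also symmetric, and hence real.

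\textbf{Step 2: Expansion at a fixed energy.}
Fix $E_0$, take $v,Q,Z$ at $E_0$, and let $R=v^{-1}\Pi v$. This is an orthogonal projection with $R^T=\bar R=v\Pi v^{-1}$. By \eqref{QZ}, $Z=R+\bar R-2\bar RR$ is symmetric. With the imaginary antisymmetric matrix $A=\bar R-R$ we have
\[
\re Z=A^2,\qquad\im Z=-i[R,\bar R].
\]
Now $v^{-1}S_\phi(E_0)v^{-1}=e^{-i\phi R}e^{i\phi\bar R}$. By the Baker--Campbell--Hausdorff formula, $v^{-1}S_\phi(E)v^{-1}=e^{i\Lambda}$ near $(E_0,0)$, where $\Lambda$ is Hermitian and
\[
\Lambda=(E-E_0)Q+\phi A+\tfrac12\phi^2\im Z+O\big(|E-E_0|^2+|\phi||E-E_0|+|\phi|^3\big).
\]
Write $v^{-1}Uv^{-1}=(1+iC)(1-iC)^{-1}$ with $C$ real symmetric. By \eqref{ker}, the levels near $E_0$ are the points where $C-\tan(\Lambda/2)$ is singular.

Suppose that $\ker C$ is spanned by a real unit vector $u$, and let $Y$ be the inverse of $C$ on $u^\perp$. The vector $a=iAu$ is real and orthogonal to $u$, and $|a|^2=u^T(\re Z)u$. By second order perturbation theory, the eigenvalue of $C-\tan(\Lambda/2)$ near zero is
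\[
\lambda=-\tfrac12(E-E_0)\,u^TQu-\tfrac14\phi^2\big(u^T(\im Z)u+a^TYa\big)+\cdots,
\]
with an error of the same order as above. For the level at $E_0$ this gives
\begin{equation}\label{cform}
|\partial_E\lambda|=\tfrac12u^TQu,\qquad c=-\frac{u^T(\im Z)u+a^TYa}{u^TQu}.
\end{equation}

\textbf{Step 3: Completion.}
Put $n=2N$. The matrix $v^{-1}Uv^{-1}$ is again COE distributed. So $C$ has Haar orthogonal eigenvectors, independent of its eigenvalues $\mu_j$, and these have joint density proportional to
\[
\prod_{j<l}|\mu_j-\mu_l|\prod_j(1+\mu_j^2)^{-(n+1)/2}.
\]
The eigenphases $2\arctan\mu_j$ have constant intensity $n/(2\pi)$, so the intensity of the $\mu_j$ at zero is $n/\pi$.

Set $\mu_n=0$ and change variables to $t_j=1/\mu_j$ for $j<n$. The powers of $|t_j|$ cancel, since $-(n-2)-1+(n+1)-2=0$. What remains is $\prod_{j<l}|t_j-t_l|\prod_j(1+t_j^2)^{-(n+1)/2}$. Hence, conditionally on a zero eigenvalue, $u$ is uniform on the sphere, and given $u$ the matrix $Y$ of size $n-1$ has density proportional to $\det(1+Y^2)^{-(n+1)/2}$.

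Applying Lemma \ref{hua} below $n-2$ times shows that a diagonal entry of $Y$ has density \eqref{ZD}. By orthogonal invariance we may therefore replace $a^TYa$ in \eqref{cform} by $-|a|^2X$. Formula \eqref{coarea} now yields
\[
\E\sum_mf(E_m,c_m)=\frac n{2\pi}\int\E\Big[u^TQu\;f\Big(E,\frac{Xu^T(\re Z)u-u^T(\im Z)u}{u^TQu}\Big)\Big]dE .
\]
Finally write $\xi=|\xi|u$ and use $\E|\xi|^2=n$.
\end{proof}

The following lemma is due to Hua \cite{Hua}. We include the short proof.

\begin{lem}\label{hua}
Let $Y$ be a real symmetric $m\times m$ matrix with density proportional to $\det(1+Y^2)^{-\alpha}$, where $\alpha>m/2$. Then its corner $Y_1$ of size $m-1$ has density proportional to $\det(1+Y_1^2)^{-\alpha+1/2}$.
\end{lem}

\begin{proof}
Let $(b,y)$ be the last column of $Y$. Then
\[
\det(1+Y^2)=\det(1+Y_1^2)\,\big|y-i-b^T(Y_1-i)^{-1}b\big|^2 .
\]
Integrating the power $-\alpha$ of the last factor over $y$ gives a constant times $(1+b^T(1+Y_1^2)^{-1}b)^{1-2\alpha}$. Integrating this over $b$ gives a constant times $\det(1+Y_1^2)^{1/2}$.
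\end{proof}

\begin{proof}[Proof of Theorem \ref{thmineq}]
For real $a,b$ we have $\E|aX-b|=\sqrt{a^2+b^2}$. Indeed, for $a=1$ both sides have second derivative $(1+b^2)^{-3/2}$ and equal $|b|+o(1)$ at infinity. Hence \eqref{law} gives $g_T=\frac12\E|\xi^TZ\xi|$.

The matrix $1-2Z$ is symmetric and unitary, so a real orthogonal matrix diagonalizes it. It is similar to $S\Sigma S^{-1}\Sigma$. By the cosine--sine decomposition, $S=U_1\mathcal RU_2$, where $U_1,U_2$ are unitary and commute with $\Sigma$, and $\mathcal R$ is a direct sum of plane rotations through angles $\alpha_j$ with $\sin^2\alpha_j=T_j$. Since $\Sigma\mathcal R^{-1}\Sigma=\mathcal R$, we have $S\Sigma S^{-1}\Sigma=U_1\mathcal R^2U_1^{-1}$. The eigenvalues of $Z$ are thus
\[
\tfrac12(1-e^{\mp2i\alpha_j})=T_j\pm i\beta_j,\qquad\beta_j=\sqrt{T_j(1-T_j)} .
\]
This proves \eqref{gTT}.

Write the sum in \eqref{gTT} as $a+ib$. Then $\E a=g$, $\operatorname{Var}a=\sum T_j^2$ and $\E b^2=\sum\beta_j^2$. Hence $\E|a+ib|^2=g^2+g$, which gives the upper bound. The variable $b$ has the law of $\sum\beta_j\xi_j\eta_j$, so by Jensen's inequality
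\[
\E|b|=\sqrt{2/\pi}\;\E\Big(\sum\beta_j^2\xi_j^2\Big)^{1/2}\ge\frac2\pi\Big(\sum\beta_j^2\Big)^{1/2}.
\]
Jensen's inequality also gives $g_T^2\ge g^2+(\E|b|)^2$. Since $\sum\beta_j^2\ge g-g^2$, both lower bounds follow.
\end{proof}

\section{Integrals for level sums}\label{sectsums}

We now turn to the wire \eqref{dirac}. The matrix $M_x(E)$ is entire in $E$, because $M_x(0)^{-1}M_x(E)$ solves a linear differential equation with continuous coefficients. We give the Lie algebra of $G_N$ the squared norm $\frac12\Tr A^TA$, for which $JV_x$ is a standard Brownian motion. Let $\Delta_N$ be the Laplacian of $K_N\backslash G_N$. Let $p_N$ be the kernel of $e^{L\Delta_N/2}$ at the base point, regarded as a $K_N$-bi-invariant probability density on $G_N$.

\begin{lem}\label{factor}
For each $E$ we have $kM_x(E)=u_x\wM_x$, where $u_x\in K_N$ and $\wM_x$ are independent processes and $K_N\wM_x$ is Brownian motion on $K_N\backslash G_N$. Let $\theta_0$ be independent and uniform on $[0,2\pi)$, and put $u=e^{\theta_0J}u_L$. Then the law of $(u,\wM)$ does not depend on $E$, and $u$ has a density $\varrho$ with respect to Haar measure. In the isotropic case $\varrho=1$ and $u\wM_L$ has density $p_N$. In the periodic case
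\begin{equation}\label{mix}
|\varrho-1|\le\sum_{n\ge1}\big(N^4e^{-NL/2}\big)^n .
\end{equation}
\end{lem}

\begin{proof}
The antisymmetric and symmetric parts $V^a,V^s$ of $JV$ are independent. Let $dk_x=\circ\,dV^a_x\,k_x$ with $k_0=1$; this is Brownian motion on $\mathrm U(N)$. Put $o_x=e^{-ExJ}k_x$, $u_x=ko_x$ and $\wM_x=o_x^{-1}M_x$. Then $d\wM=\circ\,d\widetilde V\,\wM$ with $d\widetilde V=o^{-1}dV^so$. Conditionally on $V^a$, the process $\widetilde V$ has the law of $V^s$. This proves everything except \eqref{mix}.

In the periodic case, averaging over $\theta_0$ keeps only the highest weights $\lambda$ with $\sum\lambda_j=0$ in the character expansion of the heat kernel of $\mathrm U(N)$. Therefore
\[
|\varrho-1|\le\sum_{\lambda\ne0}d_\lambda^2e^{-C_\lambda L/2},\qquad C_\lambda=\sum_j\lambda_j^2+\sum_{j<l}(\lambda_j-\lambda_l),
\]
where $d_\lambda$ is the dimension. Suppose that $\sum|\lambda_j|=2n$. Then $C_\lambda\ge\frac12\sum_j|\sum_l(\lambda_j-\lambda_l)|=Nn$. All such $\lambda$ occur in $(\mathbb C^N)^{\otimes n}\otimes(\overline{\mathbb C^N})^{\otimes n}$, so their dimensions add up to at most $N^{2n}$.
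\end{proof}

For $M\in G_N$ define the monic polynomial $P_M$ of degree $N$ by
\[
\det(\lambda-M)=\lambda^NP_M(\lambda+\lambda^{-1}).
\]
Let $\mathcal S$ be the set of $M$ with $\dim\ker(1-M)=1$, and let $\mathcal D$ be the set where this dimension is at least $2$. The set $\mathcal D$ has codimension at least $3$. Indeed, planes in $\R^{2N}$ depend on $4N-4$ parameters, and by Witt's theorem the pointwise stabilizer of a plane has codimension $4N-1$.

Let $M\in\mathcal S$ have unit fixed vector $\psi$. Then $M^TJ\psi=J\psi$, so $\adj(1-M)$ is a nonzero multiple of $\psi(J\psi)^T$. By Jacobi's formula there is $\sigma\ne0$ such that, for all real symmetric $A$,
\begin{equation}\label{trans}
\frac d{ds}P_{e^{sJA}M}(2)\Big|_{s=0}=\sigma\,\psi^TA\psi .
\end{equation}
In particular $\mathcal S$ is a smooth hypersurface.

In an eigenbasis of $J$, any $M\in G_N$ has the form $\left[\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right]$ with $\alpha\alpha^*=1+\beta\beta^*$. So $\theta\mapsto P_{e^{\theta J}M}(2)$ is a trigonometric polynomial of degree $N$, with top coefficient of modulus $|\det\alpha|\ne0$. It has at most $2N$ zeros.

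Put $\mathcal M_\theta=e^{\theta J}u\wM_L$ and $\Theta=\{\theta\in[0,2\pi):\mathcal M_\theta\in\mathcal S\}$. For $\theta\in\Theta$, with $\psi$ the unit fixed vector of $\mathcal M_\theta$, define
\begin{equation}\label{kappatau}
\kappa=\frac{2P'_{\mathcal M_\theta}(2)}{\partial_\theta P_{\mathcal M_\theta}(2)},\qquad\tau=\int_0^L|\wM_x\psi|^2dx .
\end{equation}

\begin{prop}\label{sums}
For both rings the levels at $\phi=0$ are simple almost surely, and for every measurable $f\ge0$
\begin{equation}\label{sumeq}
\E\sum_{E_n\in I}f(|c_n|)=\frac1L\,\E\sum_{\theta\in\Theta}\tau f(|\kappa|/\tau)=\E\sum_{\theta\in\Theta}f(|\kappa|/\tau).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Gauge transformation.}
The map $\psi(x)\mapsto e^{\theta xJ/L}\psi(x)$ turns the ring with boundary matrix $e^{\theta J}k$ into a ring with boundary matrix $k$. It conjugates $dV_x$ by a deterministic orthogonal matrix, which preserves the law of $V$. It shifts all levels by $-\theta/L$, and it preserves the curvatures and $|\psi(x)|$.

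Taking $\theta=2\pi$ gives the periodicity claimed before \eqref{gTwire}. It follows that expected sums over $E_n\in I$ do not change when $k$ is replaced by $e^{\theta J}k$. Neither does the probability of a multiple level. So we may average over $\theta$.

\textbf{Step 2: Simplicity.}
Let $\mathcal M(E,\theta)=e^{\theta J}kM_L(E)$, and let $\mathcal E$ be the real analytic set of $(E,\theta)$ with $\mathcal M\in\mathcal D$. The set $\bigcup_\theta e^{\theta J}\mathcal D$ is null and $u\wM_L$ has a density. Hence, almost surely, $\mathcal E$ contains no point with rational $E$. Each component of $\mathcal E$ then lies at a single energy, where $\mathcal E$ has at most $2N$ points. Since analytic sets are locally connected, $\mathcal E$ is countable. Thus all levels are simple for almost every $\theta$, and $\mathcal E$ can be ignored below.

\textbf{Step 3: The first identity.}
Put $D(y,E,\theta)=P_{\mathcal M(E,\theta)}(y)$. Variation of constants in \eqref{sde}, together with $M^{-1}J=JM^T$, gives
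\[
\partial_E\mathcal M=-JA\mathcal M,\qquad A=(\mathcal M^{-1})^T\Big(\int_0^LM_x^TM_x\,dx\Big)\mathcal M^{-1}.
\]
If $\psi$ is a unit fixed vector of $\mathcal M$, then $\psi^TA\psi=\tau$. So \eqref{trans} shows that $\partial_ED=-\tau\,\partial_\theta D\ne0$ on the curve $D(2,E,\theta)=0$. Along this curve $d\theta=\tau\,dE$. Differentiating $D(2\cos\phi,E_n(\phi),\theta)=0$ twice gives
\[
c_n=2\partial_yD/\partial_ED=-\kappa/\tau .
\]
We now integrate along the curve, using first $\theta$ and then $E$ as the parameter:
\begin{equation}\label{curve}
\frac1{2\pi}\int_0^{2\pi}\sum_{E_n\in I}f(|c_n|)\,d\theta=\frac1{2\pi}\int_I\sum_\theta\tau f(|\kappa|/\tau)\,dE .
\end{equation}
By Lemma \ref{factor}, the expectation of the last sum does not depend on $E$. This proves the first identity.

\textbf{Step 4: Completion.}
Cut the ring at $x_0$ instead of $0$. The result is a ring of the form \eqref{dirac} whose noise is $dV$ on $[x_0,L]$, followed by $k^{-1}dV\,k$ on $[0,x_0]$. This noise and $k$ have the same joint law as $V$ and $k$. Hence, for normalized eigenfunctions $\psi_n$, the quantity $\E\sum_{E_n\in I}|\psi_n(x_0)|^2f(|c_n|)$ does not depend on $x_0$. Integrating over $x_0$ gives
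\[
\E\sum_{E_n\in I}f(|c_n|)=L\,\E\sum_{E_n\in I}|\psi_n(0)|^2f(|c_n|).
\]
Since $|\psi_n(0)|^2=1/\tau$, repeating \eqref{curve} with this weight proves the second identity.
\end{proof}

\section{Exact formula for wires}\label{sectexact}

\subsection{Real eigenvalues of the transfer matrix}

Let $\mathbf e$ be the first basis vector, and let $G_{N-1}$ act on the orthogonal complement of $\mathbf e$ and $J\mathbf e$. Let $a_r$ multiply $\mathbf e$ by $e^r$ and $J\mathbf e$ by $e^{-r}$, and fix that complement. The stabilizer of the ray $\R_+\mathbf e$ consists of the matrices $a_rm\nu$, where $m\in G_{N-1}$ and $\nu$ lies in the unipotent radical, a Heisenberg group of dimension $2N-1$. Such a matrix is block triangular with diagonal blocks $e^r,m,e^{-r}$. Hence
\begin{equation}\label{Pfact}
P_{a_rm\nu}(z)=(z-y)P_m(z),\qquad y=2\cosh r .
\end{equation}
The variables $y$ and $r$ are related in this way throughout the section. We normalize the Haar measures so that $K_N$ has mass one and
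\begin{equation}\label{haar}
dM=e^{2Nr}\,dk\,dr\,dm\,d\nu\qquad\text{for }M=ka_rm\nu ;
\end{equation}
see \cite[Chap.~VIII]{Kn}.

\begin{lem}\label{descent}
Let $\Phi(M,y)\ge0$ be measurable and invariant under conjugation of $M$ by $K_N$. Then
\begin{equation}\label{desc1}
\int\sum_{y>2:\,P_M(y)=0}\Phi(M,y)\,dM=\frac12\int_2^\infty e^{Nr}\iint\Phi(a_rm\nu,y)\,|P_m(y)|\,dm\,d\nu\,dy .
\end{equation}
If $\Phi(M)\ge0$ is continuous and has the same invariance, then
\begin{equation}\label{desc2}
\int_{\mathcal S}\Phi(M)\,|P_M'(2)|\,\delta(P_M(2))\,dM=\frac12\iint\Phi(m\nu)\,|P_m(2)|\,dm\,d\nu .
\end{equation}
\end{lem}

\begin{proof}
For almost every $M$ the eigenvalues are simple. Each root $y>2$ then gives exactly two fixed points $\xi$ with $|M\xi|>1$ of the map $\xi\mapsto M\xi/|M\xi|$ on the unit sphere. We count them by the Kac--Rice (area) formula, using the probability measure on the sphere. By invariance, the Kac--Rice integrand may be evaluated at $\xi=\mathbf e$.

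In the coordinates \eqref{haar} the image of $\mathbf e$ is $k\mathbf e$. This is uniform on the sphere, so its density at $\mathbf e$ is $1$. The condition $k\mathbf e=\mathbf e$ puts $k$ in $K_{N-1}$, where it is absorbed into $m$. The differential of the map at $\mathbf e$ is block triangular with blocks $e^{-r}m$ and $e^{-2r}$. So the Jacobian factor is
\[
(1-e^{-2r})\,|\det(1-e^{-r}m)|=2e^{-Nr}\sinh r\,|P_m(y)| .
\]
Multiplying by $\frac12e^{2Nr}$ and using $dy=2\sinh r\,dr$ gives \eqref{desc1}.

For \eqref{desc2}, assume first that $\Phi$ has compact support in $G_N\setminus\mathcal D$. By \eqref{trans}, for $y$ near $2$ the function $M\mapsto P_M(y)$ has no critical zero on this support. By \eqref{coarea} and \eqref{desc1},
\[
\int\Phi(M)\,|P_M'(y)|\,\delta(P_M(y))\,dM=\frac12e^{Nr}\iint\Phi(a_rm\nu)\,|P_m(y)|\,dm\,d\nu
\]
for almost all $y>2$ near $2$. Both sides are continuous at $y=2$, so they agree there.

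Monotone convergence now gives \eqref{desc2} for general $\Phi$, with the right-hand integral restricted to $m\nu\notin\mathcal D$. This restriction removes a null set. Indeed, if $P_m(2)\ne0$, then $m\nu\in\mathcal D$ requires the Schur complement of $1-m$ in $1-m\nu$ to vanish. That happens for exactly one value of the central coordinate of $\nu$.
\end{proof}

Put
\[
w(r)=\frac{e^{-r^2/(2L)}}{\sqrt{2\pi L}},\qquad\gamma_j=e^{-j^2L/2},\qquad\chi_j(y)=\frac{\sinh jr}{\sinh r}.
\]
We write $P_n$ for the random polynomial $P_M$ when $M\in G_n$ has density $p_n$, with $P_0=1$.

\begin{lem}\label{heat}
For all $r$ and $m$,
\begin{equation}\label{const}
e^{Nr}\int p_N(a_rm\nu)\,d\nu=\gamma_N\,w(r)\,p_{N-1}(m).
\end{equation}
Moreover $\E P_n(y)=\chi_{n+1}(y)$, and
\begin{equation}\label{two}
\gamma_{n+1}\gamma_{n+2}\,(y-z)\,\E[P_n(y)P_n(z)]=\sum_{j=1}^{n+1}\gamma_j\gamma_{j+1}\big(\chi_{j+1}(y)\chi_j(z)-\chi_j(y)\chi_{j+1}(z)\big).
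\end{equation}
\end{lem}

\begin{proof}
In $K_N\backslash G_N$ the slice $\nu=1$ is isometric to $\R\times K_{N-1}\backslash G_{N-1}$. It meets the orbits of the unipotent radical orthogonally, and these have volume density $e^{2Nr}$. So on functions independent of $\nu$ we have
\[
\Delta_N=\partial_r^2+2N\partial_r+\Delta_{N-1};
\]
see \cite[Chap.~II, \S3]{Hel}. Hence the coordinates $r$ and $m$ of Brownian motion are independent Brownian motions, the first with drift $N$. By \eqref{haar},
\[
e^{2Nr}\int p_N(a_rm\nu)\,d\nu=w(r-NL)\,p_{N-1}(m)
\]
almost everywhere. The Gaussian upper bound for the heat kernel makes the left-hand side continuous, so this holds everywhere. This is \eqref{const}.

For the moments we use the symplectic dual Cauchy identity \cite{BG}. With $\spc$ denoting irreducible symplectic characters and $y_l=2\cosh s_l$, it reads
\[
\prod_{l=1}^qP_M(y_l)=\sum_{\lambda\subset(q^n)}(-1)^{|\lambda|}\spc_\lambda(M)\,\spc_{(n-\lambda'_q,\dots,n-\lambda'_1)}(e^{\pm s_1},\dots,e^{\pm s_q}).
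\]
By the Cartan--Helgason theorem \cite[Chap.~V, \S4]{Hel}, the representation $\lambda$ has a $K_n$-fixed vector exactly when all parts of $\lambda$ are even, and the vector is then unique up to scale. So the average of $\spc_\lambda(kM)$ over $k\in K_n$ vanishes unless all parts are even. In the even case it is a spherical function, with Laplace eigenvalue $|\lambda+\rho|^2-|\rho|^2$, where $\rho=(n,\dots,1)$. Therefore
\[
\E\spc_\lambda(M)=\exp\big\{\tfrac L2(|\lambda+\rho|^2-|\rho|^2)\big\}.
\]

For $q=1$ only $\lambda=\emptyset$ survives, which gives $\E P_n=\chi_{n+1}$. For $q=2$ the surviving partitions are $\lambda=(2^{n+1-j})$ with $1\le j\le n+1$. The entries of $\lambda+\rho$ are then $1,\dots,n+2$ with $j$ and $j+1$ omitted. So $\E\spc_\lambda(M)=\gamma_j\gamma_{j+1}/(\gamma_{n+1}\gamma_{n+2})$. The companion character is $\spc_{(j-1,j-1)}$. By Weyl's formula it equals the bracket in \eqref{two} divided by $y-z$.
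\end{proof}

\subsection{Evaluation}

\begin{proof}[Proof of Theorem \ref{thmwire}]
\textbf{Step 1: Reduction to a determinant.}
Take $f(x)=x$ in the first identity of \eqref{sumeq}. The factor $\tau$ cancels, and
\begin{equation}\label{gkappa}
g_T(N,L)=\tfrac12\,\E\sum_{\theta\in\Theta}|\kappa| .
\end{equation}
The sum is a nonnegative function of $(u,\wM_L)$. So by \eqref{mix}, the claim for the periodic ring follows from the isotropic case.

In the isotropic case $\mathcal M_\theta$ has density $p_N$ for each $\theta$. Apply \eqref{coarea} with $\theta$ in place of $E$, and then \eqref{desc2} and \eqref{const}. This gives
\begin{equation}\label{gdet}
g_T(N,L)=2\pi\int_{\mathcal S}p_N(M)\,|P'_M(2)|\,\delta(P_M(2))\,dM=\pi w(0)\,\gamma_N\,\E|P_{N-1}(2)| .
\end{equation}
For $N=1$ this is already \eqref{FN}, so let $N\ge2$.

\textbf{Step 2: Removal of the absolute value.}
Almost surely $P=P_{N-1}$ has simple roots and $P(2)\ne0$. The signs of $P'$ at the real roots alternate, and the sign at the largest root is positive. Hence $\sgn P(2)=1-2\sum\sgn P'(y)$, where the sum is over the roots $y>2$. With $\widehat P_y(z)=P(z)/(z-y)$ we obtain
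\[
|P(2)|=P(2)+2\sum_{y>2:\,P(y)=0}(y-2)\,\widehat P_y(2)\,\sgn\widehat P_y(y).
\]
Each term has modulus $|P(2)|$, so the sum is absolutely integrable.

Apply \eqref{desc1} and \eqref{const} on $G_{N-1}$. By \eqref{Pfact}, $\widehat P_y$ becomes $P_m$. The sign then combines with the Jacobian $|P_m(y)|$ to give $P_m(y)$. Since $\E P_{N-1}(2)=N$, we get
\[
\E|P_{N-1}(2)|=N+\gamma_{N-1}\int_2^\infty w(r)\,(y-2)\,\E[P_{N-2}(y)P_{N-2}(2)]\,dy .
\]

\textbf{Step 3: Completion.}
Insert \eqref{two} with $n=N-2$ and $z=2$. We have $\chi_j(2)=j$ and
\[
\gamma_j\int_2^\infty w(r)\chi_j(y)\,dy=2\gamma_j\int_0^\infty w(r)\sinh jr\,dr=\int_{-jL}^{jL}w(r)\,dr=:b_j .
\]
Therefore
\begin{align*}
\gamma_N\,\E|P_{N-1}(2)|&=N\gamma_N+\sum_{j=1}^{N-1}\big(j\gamma_jb_{j+1}-(j+1)\gamma_{j+1}b_j\big)\\
&=\sum_{j=1}^{N-1}j\gamma_j(b_{j+1}-b_{j-1})+N\gamma_N(1-b_{N-1}).
\end{align*}
Finally, $\pi w(0)b_j=\int_0^je^{-s^2L/2}ds$ and $\pi w(0)=\int_0^\infty e^{-s^2L/2}ds$. Together with \eqref{gdet} this proves \eqref{FN}, and \eqref{Finf} follows.
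\end{proof}

\section{Localized limit}\label{sectloc}

We need the central limit theorem for the radial part of Brownian motion on a symmetric space of noncompact type \cite{Vir,Bab}. In our normalization it states that, for fixed $N$ and $L\to\infty$,
\begin{equation}\label{clt}
L^{-1/2}\big((r_1,\dots,r_N)-L(N,\dots,1)\big)\ \text{converges in law to a standard Gaussian vector.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmloc}]
Since $e^{-2r_N}\le g\le4Ne^{-2r_N}$, the statement about $g$ follows from \eqref{clt}. For $c$ we use the second identity in \eqref{sumeq}, and we estimate $\tau$ and $\kappa$ separately.

\textbf{Step 1: Estimate of $\tau$.}
Taking $f=1$ in \eqref{sumeq} gives $\E\sum_\Theta\tau=L\,\E\#\Theta\le2NL$. For $L\ge1$ we also have $\tau\ge\int_0^1\|\wM_x^{-1}\|^{-2}dx$, a positive variable whose law does not depend on $L$. Hence, with probability tending to one, $|\log\tau|\le2\log L$ for all $\theta\in\Theta$.

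\textbf{Step 2: Estimate of $\kappa$.}
By \eqref{mix}, the law of $u$ tends to Haar measure in total variation, so we may assume that $u$ is Haar distributed. The set $\Theta$ and the numbers $\kappa$ are invariant under conjugation by $K_N$. By the Cartan decomposition we may then replace $u\wM_L$ by $u\diag(\epsilon^{-1},\epsilon)$, where $\epsilon=\diag(e^{-r_j})$ is independent of $u$. Let $|\epsilon|$ be the Euclidean norm of the diagonal. It tends to zero in probability.

Write $e^{i\theta}u=\alpha+i\beta$ with $\alpha,\beta$ real, and let $y=\lambda+\lambda^{-1}$. We have $\det(\lambda-\mathcal M_\theta)=\det\big(\lambda(e^{\theta J}u)^T-\diag(\epsilon^{-1},\epsilon)\big)$. Multiply the two block rows by $-\epsilon$ and $\lambda^{-1}$ to get
\[
\det(-\epsilon)\,P_{\mathcal M_\theta}(y)=\det\begin{bmatrix}1-\lambda\epsilon\alpha^T&-\lambda\epsilon\beta^T\\-\beta^T&\alpha^T-\lambda^{-1}\epsilon\end{bmatrix}.
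\]
The right-hand side is a polynomial in $\epsilon$. Its linear part is a combination of $\lambda$ and $\lambda^{-1}$, and the coefficient of $\lambda^{-1}$ is $-\Tr(\epsilon\adj\alpha)$. By the symmetry $\lambda\leftrightarrow\lambda^{-1}$,
\begin{equation}\label{pert}
\det(-\epsilon)\,P_{\mathcal M_\theta}(y)=\det\alpha-y\Tr(\epsilon\adj\alpha)+O(|\epsilon|^2).
\end{equation}
The same error bound holds for the derivatives in $\theta$ and $y$.

We can write $u=O\diag(e^{i\omega_l})O'$, with $O,O'$ independent Haar orthogonal matrices and with the $\omega_l$ almost surely distinct modulo $\pi$. Then $\det\alpha=\pm\prod_l\cos(\theta+\omega_l)$ has $2N$ simple zeros, two for each $l$. For fixed $u$ and small $\epsilon$, \eqref{pert} and the implicit function theorem show that $\#\Theta=2N$. At the two points belonging to $l$, \eqref{kappatau} gives
\[
|\kappa|=2\Big|\sum_je^{-r_j}O_{jl}O'_{lj}\Big|+O_u(|\epsilon|^2).
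\]
For every unit vector $(t_j)$, the variable $\sum_jt_jO_{jl}O'_{lj}$ is bounded by $1$ and is nonzero almost surely. By compactness of the unit sphere, it is bounded away from zero in probability, uniformly in $(t_j)$. Since $e^{-r_N}\le|\epsilon|\le\sqrt Ne^{-r_N}$, the variable $\max_\Theta\big|\log|\kappa|+r_N\big|$ is tight as $L\to\infty$.

\textbf{Step 3: Completion.}
Let $f$ be bounded and uniformly continuous. We always have $\#\Theta\le2N$. So \eqref{sumeq} and the two steps above give
\[
\E\sum_{E_n\in I}f\Big(\frac{\log|c_n|+L}{\sqrt L}\Big)=2N\,\E f\Big(\frac{L-r_N}{\sqrt L}\Big)+o(1).
\]
Divide by the same identity with $f=1$, and apply \eqref{clt}.
\end{proof}

\section{Miscellany}\label{sectmisc}

\subsection{Crossovers}

\begin{prop}\label{propasym}
For all $N$ and $L$ we have $|F_N(L)-F(L)|\le4e^{-N^2L}/L$. Moreover,
\[
F(L)=\frac1L-\frac16+O(L)\quad(L\to0),\qquad F_N(L)=\sqrt{\frac\pi{2L}}\,e^{-L/2}\big(1+O(e^{-2L})\big)\quad(L\to\infty),
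\]
the latter uniformly in $N$.
\end{prop}

\begin{proof}
The difference $F_N-F$ equals
\[
N\gamma_N\int_{N+1}^\infty e^{-s^2L/2}ds-\sum_{j>N}j\gamma_j\int_{j-1}^{j+1}e^{-s^2L/2}ds .
\]
The first term is at most $\gamma_N^2/L$. Since $j\gamma_j\le\int_{j-1}^j2se^{-s^2L/2}ds$, the sum is at most $4\gamma_N^2/L$.

For $L\le1$ the $j$th term of $F$ is
\[
je^{-j^2L}\int_{-1}^1\cosh(jsL)\,e^{-s^2L/2}ds=\varphi(j)+O\big(j(L^2+j^4L^4)e^{-(j^2-j)L}\big),
\]
where $\varphi(x)=x\big(2+\frac13(x^2L^2-L)\big)e^{-x^2L}$. The errors add up to $O(L)$. We have $\int_0^\infty\varphi=1/L$, $\varphi'(0)=2+O(L)$ and $\int_0^\infty|\varphi^{(4)}|=O(L)$. The Euler--Maclaurin formula then gives the expansion of $F$.

For $L\ge1$ the first term of $F_N$ is $\sqrt{\pi/(2L)}\,\gamma_1(1+O(e^{-2L}))$. For $j\ge2$ the $j$th term is at most $\sqrt{\pi/(2L)}\,j\gamma_j\gamma_{j-1}$.
\end{proof}

\subsection{Contact resistance}

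The simulations in \cite{BHMM} indicate that, in ballistic as well as diffusive rings, $g_T$ equals the Landauer conductance with the contact resistance $1/N$ removed. For our wire this is a limiting case of Theorem \ref{thmwire}.

\begin{prop}
Define $\widetilde g$ by $1/\widetilde g=1/\E g-1/N$. Then $1-L-2/N\le L\widetilde g\le1$. Hence, for the isotropic ring, $g_T(N,L)/\widetilde g\to1$ whenever $L\to0$ and $N^2L\to\infty$.
\end{prop}

\begin{proof}
The radial part of $\frac12\Delta_N$ is
\[
\frac12\sum_j\partial_{r_j}^2+\sum_j\Big(\coth2r_j+\sum_{l\ne j}\frac{\sinh2r_j}{\cosh2r_j-\cosh2r_l}\Big)\partial_{r_j}.
\]
Applied to the smooth bounded function $g$, it gives $-g^2-\sum T_j^2$. Thus $\frac d{dL}\E g\le-(\E g)^2$, and $L\widetilde g\le1$.

Also $|\nabla g|^2=4\sum T_j^2(1-T_j)\le g$, so
\[
\frac12\Delta_N\frac1{1+g}\le\frac g{1+g}+\frac g{(1+g)^3}\le1 .
\]
By Jensen's inequality, $(1+\E g)^{-1}\le L+(N+1)^{-1}$. This rearranges to
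\[
L\widetilde g\ge\frac{N(N-(N+1)L)}{(N+1)^2}\ge1-L-\frac2N .
\]
The last claim follows from Proposition \ref{propasym}.
\end{proof}

\subsection{Open questions}

Theorem \ref{thmineq} covers all conductors but randomizes the boundary condition. Theorems \ref{thmwire} and \ref{thmloc} allow the periodic condition but concern one model.

{\bf Question 1}. For the Anderson model on $\mathbb Z^d$ at fixed disorder, is the disorder-averaged $g_T$ with the periodic condition comparable to that with the uniformly random one?

{\bf Question 2}. What is the full law of the curvature for the ring \eqref{dirac} when $L$ is fixed and $N\to\infty$?

\end{document}
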